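\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of incidence and Beck-type bounds over prime finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of two facts about the plane $\mathbb{F}_p^2$. The first is that $N<p$ points and $N$ lines have at most $12N^{4/3}$ incidences. The second is that a set $P$ of fewer than $p$ points either has $|P|/8$ points on a line or spans at least $2^{-16}|P|^2$ lines. These contain the two theorems of Jones, whose exponents were $\frac32-\frac1{662}+o(1)$ and $1+\frac1{109}-o(1)$.

The exponent $4/3$ is due to Lewko and to Miao and Xie, whose proofs factorise a polynomial in three variables and then apply a B\'ezout-type estimate. We keep Lewko's interpolation step, and replace the remaining algebra by counting the roots of a single polynomial in one variable.
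\end{abstract}

\section{Introduction}

This paper derives two incidence theorems over the field $\mathbb{F}_p$, with $p$ prime, from one elementary proposition about the lines through a well-chosen point.

We write $X\ll Y$ if $X\leq CY$ for an absolute constant $C$, and $X_+$ for $\max\{X,0\}$. Derivatives of polynomials are formal, and $f_x,f_y$ denote partial derivatives.

\subsection{Incidence bounds}

Let $I(P,L)$ count the pairs $(q,l)\in P\times L$ with $q\in l$, where $P$ is a set of at most $N$ points and $L$ is a set of at most $N$ lines. In the real plane, Szemer\'edi and Trotter \cite{ST} proved that $I(P,L)\ll N^{4/3}$.

Over $\mathbb{F}_p$, the first bound of the form $I(P,L)\ll N^{3/2-\epsilon}$ was deduced from a sum-product estimate by Bourgain, Katz and Tao \cite{BKT}. For $N<p$, Helfgott and Rudnev \cite{HR} gave the value $\epsilon=1/10678$, and Jones \cite{jones} reached $\epsilon=1/662-o(1)$. Stevens and de Zeeuw \cite{SdZ} obtained $\epsilon=1/30$ from Rudnev's point-plane theorem. Recently Lewko \cite{lewko} and, independently, Miao and Xie \cite{MX} reached the sharp value $\epsilon=1/6$ by the polynomial method.

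We give a simpler proof of the sharp bound, and hence of Jones's bound. The statement is not new, and \cite{lewko} has smaller constants.

\begin{theorem}\label{theorem:incidences}
Let $P$ be a set of fewer than $p$ points in $\mathbb{F}_p^2$, and let $L$ be any set of lines. Then
$$I(P,L)\leq 6|P|^{2/3}|L|^{2/3}+2|P|+4|L|.$$
In particular, $I(P,L)\leq 12N^{4/3}$ whenever $|P|,|L|\leq N<p$.
\end{theorem}

\subsection{Beck-type theorems}

Let $L(P)$ be the set of lines containing at least two points of $P$. Beck's theorem \cite{beck} says that in the real plane $|L(P)|\gg|P|^2$, unless a fixed proportion of $P$ is collinear. For $P=A\times A\subseteq\mathbb{F}_p^2$ with $|P|<p$, Helfgott and Rudnev \cite{HR} showed that $|L(P)|\gg|P|^{1+1/267}$. Jones \cite{jones} treated all sets with $|P|<p$, proving that, up to logarithmic factors, either some line contains $|P|$ of the points or there are $|P|^{1+1/109}$ lines in $L(P)$.

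The full analogue of Beck's theorem follows from the sharp incidence bound by a standard dyadic summation. Here we obtain it directly.

\begin{theorem}\label{theorem:beck}
Every set $P$ of fewer than $p$ points in $\mathbb{F}_p^2$ has at least one of these properties:
\begin{enumerate}
\item Some line contains at least $|P|/8$ points of $P$.
\item $|L(P)|\geq 2^{-16}|P|^2$.
\end{enumerate}
\end{theorem}

\subsection{Method and structure of the paper}

The closest earlier argument, and the simplest known to us, is Lewko's \cite{lewko}. It begins by interpolating with an extra slope variable, so that many incidences force vanishing to high order. We borrow this opening: up to point-line duality, Definition \ref{definition:space}, the dimension count and the divisibility (\ref{eq:contact}) below are his.

Lewko then adds up the orders of vanishing over the whole plane. To do so he makes the polynomial squarefree, passes to a rational function field using Gauss's lemma, removes factors until the polynomial is coprime to a derivative, and proves a B\'ezout-type inequality for the pair. The points where that inequality does not apply are counted separately. Miao and Xie \cite{MX} also factorise, and then estimate a resultant.

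We need none of these steps, because we add up only over the lines through \emph{one} point. Their orders of vanishing all appear as root multiplicities of one polynomial in the slope variable, so their sum is at most its degree. We then delete the point and repeat.

The devices used for this are familiar. Differentiating a polynomial of least degree, and deleting one object at a time, come from the proofs of the joints theorem by Kaplan, Sharir and Shustin \cite{KSS} and Quilodr\'an \cite{quilodran}, following Guth and Katz \cite{GK}. Counting multiple roots with a Wronskian is classical, as in Snyder's proof \cite{snyder} of the Mason--Stothers theorem. Least-degree arguments and Wronskians are also combined with Lewko's construction by Pham, Shen, Tran and Xue \cite{PSTX}, who study lines in three dimensions and take the planar theorem as an input.

Section \ref{section:point} finds the point to be deleted, and Section \ref{section:proofs} deduces both theorems. No result from the references is assumed.

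\section{Finding a point on few rich lines}\label{section:point}

All of the algebra in the paper goes into the following statement.

\begin{proposition}\label{theorem:point}
Let $Q\subseteq\mathbb{F}_p^2$ with $1\leq|Q|<p$, and let $k\geq2$ be an integer. Then there are a point $q\in Q$ and a set $E$ of at most two lines through $q$ such that
$$\sum_{l\ni q,\ l\notin E}\bigl(|l\cap Q|-k\bigr)_+\leq\frac{4|Q|}{k}.$$
\end{proposition}

The proof uses polynomials in the coordinates $x,y$ and a third variable $t$, which plays the role of a slope.

\begin{definition}\label{definition:space}
For integers $k\geq 2$ and $d\geq0$, let $V_{k,d}\subseteq\mathbb{F}_p[x,y,t]$ be the span of the polynomials
\begin{equation}\label{eq:basis}
x^h\,t^i\,(y-tx)^j\qquad(h,i,j\geq0,\quad h<k,\quad i+j\leq d).
\end{equation}
A polynomial $f\in V_{k,d}$ \textbf{vanishes at} a point $(a,b)$ if $f(a,b,t)$ is the zero polynomial in $t$.
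\end{definition}

Substituting $y+tx$ for $y$ turns the polynomials (\ref{eq:basis}) into distinct monomials, so $\dim V_{k,d}=k(d+1)(d+2)/2$. It is visible from (\ref{eq:basis}) that every $f\in V_{k,d}$ has degree at most $d$ in each of $t$ and $y$, and that $f_y\in V_{k,d}$.

We prove two lemmata in Section \ref{section:lemmata} and combine them in Section \ref{section:pointproof}.

\subsection{Lemmata}\label{section:lemmata}

The first lemma turns a rich line into a multiple root.

\begin{lemma}\label{theorem:line}
Let $s\geq0$, and suppose that $f\in V_{k,d}$ vanishes at $k+s$ distinct points of a line of slope $c\in\mathbb{F}_p$. Then for every point $(a,b)$ of that line,
$$(t-c)^{s+1}\ \text{ divides }\ f_x(a,b,t)+cf_y(a,b,t).$$
\end{lemma}

\begin{proof}
Let the line be $y=cx+e$. On it, the polynomial (\ref{eq:basis}) becomes $x^ht^i\bigl(e-(t-c)x\bigr)^j$, in which each factor of $x$ beyond $x^h$ comes with a factor of $t-c$. Hence
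$$f(x,cx+e,t)=\sum_{r\geq0}g_r(x)(t-c)^r\qquad\text{with }\deg g_r<k+r.$$
The $x$-coordinates of the $k+s$ given points are distinct roots of every $g_r$. So $g_r=0$ for $r\leq s$, which says that
\begin{equation}\label{eq:contact}
(t-c)^{s+1}\ \text{ divides }\ f(x,cx+e,t).
\end{equation}
Now differentiate with respect to $x$ and put $x=a$.
\end{proof}

The second lemma collects these roots, for different $c$, into one polynomial.

\begin{lemma}\label{theorem:wronskian}
Let $u,v\in\mathbb{F}_p[t]$ have degree at most $d<p$, with $v\neq0$. Then there are $c_0\in\mathbb{F}_p$ and a nonzero $w\in\mathbb{F}_p[t]$ of degree at most $2d$ such that, for all $c\neq c_0$ and $s\geq0$,
$$(t-c)^{s+1}\mid u+cv\quad\Longrightarrow\quad(t-c)^s\mid w.$$
\end{lemma}

\begin{proof}
Choose $c_0$ so that the coefficient of $t^{\deg v}$ in $u_0=u+c_0v$ is zero. If $u_0=0$ then $u+cv=(c-c_0)v$, and we take $w=v$.

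Otherwise take $w=u_0'v-u_0v'$. Its coefficient of $t^{\deg u_0+\deg v-1}$ is $\deg u_0-\deg v$ times the product of the leading coefficients of $u_0$ and $v$. The two degrees are distinct and less than $p$, so $w\neq0$. Adding a constant multiple of $v$ to $u_0$ does not change $w$, so for every $c$ we have
$$w=(u+cv)'v-(u+cv)v'.$$
If $(t-c)^{s+1}$ divides $u+cv$ then $(t-c)^s$ divides both terms on the right.
\end{proof}

\subsection{Proof of Proposition \ref{theorem:point}}\label{section:pointproof}

We may assume that the points of $Q$ have at least $k$ different $x$-coordinates. If not, every non-vertical line contains fewer than $k$ of them, and any $q\in Q$ will do, with $E$ consisting of the vertical line through $q$.

Put $d=\lfloor2|Q|/k\rfloor$, so that $d<p$. Vanishing at a point imposes at most $d+1$ linear conditions on $V_{k,d}$, and
$$\dim V_{k,d}=\frac{k(d+2)}{2}(d+1)>|Q|(d+1).$$
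So some nonzero $f\in V_{k,d}$ vanishes at every point of $Q$. Choose such an $f$ of least degree in $y$.

This $f$ must involve $y$. Otherwise $f=f(x,tx,t)$ is a combination of the monomials $x^ht^i$ with $h<k$. The coefficient of each power of $t$ is then a polynomial in $x$ of degree less than $k$ with at least $k$ roots, which forces $f=0$.

Since $1\leq\deg_yf<p$, the derivative $f_y$ is a nonzero element of $V_{k,d}$ of smaller degree in $y$. It therefore fails to vanish at some $q=(a,b)\in Q$. Apply Lemma \ref{theorem:wronskian} to
$$u(t)=f_x(a,b,t),\qquad v(t)=f_y(a,b,t)\neq0$$
to obtain $c_0$ and $w$. Let $E$ consist of the vertical line through $q$ and the line of slope $c_0$ through $q$.

Suppose that a line $l\notin E$ through $q$ has slope $c$ and contains $k+s$ points of $Q$, with $s\geq1$. Then $(t-c)^{s+1}$ divides $u+cv$ by Lemma \ref{theorem:line}, and so $(t-c)^s$ divides $w$. Different lines through $q$ have different slopes, so counting the roots of $w$ with multiplicity gives
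$$\sum_{l\ni q,\ l\notin E}\bigl(|l\cap Q|-k\bigr)_+\leq\deg w\leq2d\leq\frac{4|Q|}{k},$$
as claimed.
\qed

\section{Deducing Theorems \ref{theorem:incidences} and \ref{theorem:beck}}\label{section:proofs}

Both theorems are trivial if $P$ is empty, so let $n=|P|$ with $1\leq n<p$. Fix an integer $k\geq2$, to be chosen separately for each theorem.

Put $P_n=P$. For $i=n,n-1,\dots,1$, let $q_i$ and $E_i$ be given by Proposition \ref{theorem:point} applied to $P_i$, and put $P_{i-1}=P_i\setminus\{q_i\}$. This orders $P$ as $q_1,\dots,q_n$, with $P_i=\{q_1,\dots,q_i\}$.

Let $R_i$ be the set of lines through $q_i$, not in $E_i$, that contain more than $2k$ points of $P_i$. For $l\in R_i$, the number $|l\cap P_i|-k$ exceeds both $k$ and $\frac12|l\cap P_i|$. The proposition therefore gives
\begin{equation}\label{eq:rich}
|R_i|\leq\frac{4n}{k^2}\qquad\text{and}\qquad\sum_{l\in R_i}|l\cap P_i|\leq\frac{8n}{k}.
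\end{equation}
By the definition of $R_i$, if $q_i$ lies on a line $l\notin E_i\cup R_i$ then it is one of the first $2k$ points of $P$ on $l$ in our ordering.

\subsection{Proof of Theorem \ref{theorem:incidences}}

We may assume that $L$ is nonempty. Each line $l\in L$ has at most $2k$ incidences $(q_i,l)$ with $l\notin E_i\cup R_i$. By (\ref{eq:rich}), each point $q_i$ has at most $2+4n/k^2$ incidences with $l\in E_i\cup R_i$. Hence
\begin{equation}\label{eq:incidences}
I(P,L)\leq2k|L|+2n+\frac{4n^2}{k^2}.
\end{equation}
Put $\kappa=(n^2/|L|)^{1/3}$ and $k=\lfloor\kappa\rfloor+2$. Then $\kappa\leq k\leq\kappa+2$, and the right-hand side of (\ref{eq:incidences}) is at most $6n^{2/3}|L|^{2/3}+2n+4|L|$.
\qed

\medskip

The field and the hypothesis $n<p$ were used only to ensure that the integers $1,\dots,d$ are nonzero in the field. So the proof applies unchanged in characteristic zero, and (\ref{eq:incidences}) holds for finite sets of any size, over any field of characteristic $p$, provided that $k>2n/p$. Taking $k=\lfloor\kappa+2n/p\rfloor+2$ adds $4|P||L|/p$ to the bound, which recovers Lewko's general theorem up to constants.

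\subsection{Proof of Theorem \ref{theorem:beck}}

Suppose that every line contains fewer than $n/8$ points of $P$, so that in particular $n>8$. Take $k=64$. Call a pair of indices $j<i$ \emph{bad} if the line through $q_j$ and $q_i$ belongs to $E_i\cup R_i$, and \emph{good} otherwise.

For each $i$, the lines of $E_i$ account for at most $2(n/8-1)$ bad pairs, and by (\ref{eq:rich}) the lines of $R_i$ account for at most $n/8$. So the number of good pairs is at least
$$\binom n2-n\left(\frac{3n}{8}-2\right)\geq\frac{n^2}{8}.$$
Both points of a good pair are among the first $128$ points of $P$ on the line joining them. Each line of $L(P)$ therefore carries at most $\binom{128}{2}<2^{13}$ good pairs, and $|L(P)|\geq2^{-16}n^2$.
\qed

\begin{thebibliography}{99}

\bibitem{beck} J.~Beck. On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry. \emph{Combinatorica}, 3:281--297, 1983.

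\bibitem{BKT} J.~Bourgain, N.~Katz and T.~Tao. A sum-product estimate in finite fields, and applications. \emph{Geom. Funct. Anal.}, 14:27--57, 2004.

\bibitem{GK} L.~Guth and N.~H.~Katz. Algebraic methods in discrete analogs of the Kakeya problem. \emph{Adv. Math.}, 225:2828--2839, 2010.

\bibitem{HR} H.~A.~Helfgott and M.~Rudnev. An explicit incidence theorem in $\mathbb{F}_p$. \emph{Mathematika}, 57:135--145, 2011.

\bibitem{jones} T.~G.~F.~Jones. Further improvements to incidence and Beck-type bounds over prime finite fields. arXiv:1206.4517, 2012.

\bibitem{KSS} H.~Kaplan, M.~Sharir and E.~Shustin. On lines and joints. \emph{Discrete Comput. Geom.}, 44:838--843, 2010.

\bibitem{lewko} M.~Lewko. A Szemer\'edi--Trotter theorem in arbitrary fields. arXiv:2609.27023, 2026.

\bibitem{MX} C.~Miao and R.~Xie. The Szemer\'edi--Trotter estimate in finite field with its applications. arXiv:2609.35190, 2026.

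\bibitem{PSTX} T.~Pham, C.-Y.~Shen, D.~T.~Tran and B.~Xue. Quadratic distances in even dimensions over prime fields (also titled Distance conjectures via incidence theorems). arXiv:2610.01795, 2026.

\bibitem{quilodran} R.~Quilodr\'an. The joints problem in $\mathbb{R}^n$. \emph{SIAM J. Discrete Math.}, 23:2211--2213, 2010.

\bibitem{snyder} N.~Snyder. An alternate proof of Mason's theorem. \emph{Elem. Math.}, 55:93--94, 2000.

\bibitem{SdZ} S.~Stevens and F.~de~Zeeuw. An improved point-line incidence bound over arbitrary fields. \emph{Bull. Lond. Math. Soc.}, 49:842--858, 2017.

\bibitem{ST} E.~Szemer\'edi and W.~T.~Trotter. Extremal problems in discrete geometry. \emph{Combinatorica}, 3:381--392, 1983.

\end{thebibliography}

\end{document}
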